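\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{\bf A short proof that Nikulin-type orbifolds\\ have maximal monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brandhorst, Menet and Muller proved that every orientation-preserving isometry of the second integral cohomology of a Nikulin-type orbifold is a monodromy operator. We give a short proof, by showing that the stabilizer of the exceptional divisor and a single reflection generate all such isometries.
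\end{abstract}

\section{Introduction}

The global Torelli theorem for irreducible symplectic orbifolds \cite{Menet20} turns geometric questions into questions about a lattice, provided that the monodromy group is known. Among the most studied of these orbifolds are those of Nikulin-type. They are the deformations of a fourfold $M'$, obtained by dividing a $\mathrm{K3}^{[2]}$-type manifold by a symplectic involution and blowing up the surface of singular points. Brandhorst, Menet and Muller determined their monodromy group, and then used it to classify symplectic automorphisms. The purpose of this note is to give a simpler proof of their theorem \cite[Theorem 1.1]{BMM}. In its statement, $O^+$ denotes the group of orientation-preserving isometries (see Section~\ref{sec:lattices}).

\begin{thm}\label{main}
Every orbifold $Y$ of Nikulin-type satisfies
\[\Mon^2(Y)=O^+(\HH^2(Y,\Z)).\]
\end{thm}

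We know of two earlier arguments. Both start from the classification by Menet and Riess of primitive vectors up to a group of known monodromy operators \cite[Theorem 6.15]{MR}. In \cite{BMM} it leads to six types of reflections, each of which is shown to be a monodromy operator. These reflections generate $O^+$ by a theorem of Kneser, combined with spinor norms and a study of the orthogonal group of the discriminant form. Nanni \cite{Nanni} observed that the stabilizer of the exceptional divisor $\Sigma'\subset M'$ comes from the smooth fourfold. He then uses the classification, which involves the reflections in classes of divisibility $2$, to study the orbit of $\Sigma'$ (see also Remark~\ref{rmk:nanni}).

Our proof needs no classification of orbits, no reflection in a class of divisibility $2$, and no generation theorem for orthogonal groups of indefinite lattices. It has three steps.
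\begin{itemize}
\item The stabilizer $\Gamma$ of $\Sigma'$ in $O^+$ consists of monodromy operators. This is Nanni's idea, and we give a condensed form of his argument.
\item So does the reflection $R_a$ in one class $a$ with $a^2=-2$ and $a.\Sigma'=2$. Such a reflection was first found by Menet and Riess \cite[Lemma 5.25]{MR}. We obtain it directly from the divisor of pairs of points lying on a common fiber of an elliptic K3 surface. Elliptic K3 surfaces already serve as a source of examples in \cite[Section 5]{MR}.
\item The group generated by $\Gamma$ and $R_a$ is $O^+$.
\end{itemize}
The last step is the new point. An Eichler transvection $t(e,x)$ depends additively on $x$, so the vectors $x$ for which it lies in $\langle\Gamma,R_a\rangle$ form a lattice. The group $\Gamma$ supplies a hyperplane of such vectors, and $R_a$ supplies the one missing generator. A classical computation of Eichler, which we carry out in full, then moves any isometric image of $\Sigma'$ back to $\Sigma'$. Transvections have been used before to compute the monodromy of O'Grady's manifolds \cite{MoRa,Onorati}.

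Section~\ref{sec:reminders} fixes the notation and states the results that we quote. The three steps occupy Section~\ref{sec:monodromy}.

\section{Reminders and notation}\label{sec:reminders}

\subsection{Lattices}\label{sec:lattices}

Root lattices are negative definite, $U$ is the hyperbolic plane, and $L(2)$ is the lattice $L$ with its form doubled. The reflection in a vector $a$ of square $-2$ is $R_a(v)=v+(a.v)a$. We will use the following classical fact \cite[Chapter VI, \S4, Exercise 1]{Bourbaki}.

\begin{lemma}\label{lem:E8}
Every automorphism of $E_8/2E_8$ preserving the quadratic form $y\mapsto y^2/2 \bmod 2$ lifts to an isometry of $E_8$.
\end{lemma}

\subsubsection*{Orientation}
Let $L$ be an even lattice of signature $(3,\ast)$. The positive definite three-spaces in $L_\R=L\otimes\R$ can be oriented continuously in exactly two ways, and $O^+(L)$ is the group of isometries that preserve each of them \cite[Section 4]{Markman}. It contains every isometry of $L$ which is connected to the identity in $O(L_\R)$. Whether an isometry lies in $O^+(L)$ can be tested on any invariant subspace of signature $(3,\ast)$.

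\subsubsection*{Transvections}
For $e,x\in L$ with $e^2=e.x=0$, the \emph{Eichler transvection} $t(e,x)$ is the isometry
\[t(e,x)\colon v\longmapsto v-(x.v)e+(e.v)x-\tfrac12x^2(e.v)e.\]
It fixes the vectors orthogonal to $e$ and $x$, and the path $s\mapsto t(e,sx)$ shows that it lies in $O^+(L)$. Direct substitution gives (see \cite[Section 3]{GHS})
\begin{equation}\label{eq:rules}
t(e,x)\,t(e,y)=t(e,x+y),\qquad g\,t(e,x)\,g^{-1}=t(g(e),g(x))\quad\text{for } g\in O(L).
\end{equation}

\subsection{Orbifolds of Nikulin-type}\label{sec:orbifolds}

A symplectic involution $i$ on a manifold $X$ of $\mathrm{K3}^{[2]}$-type fixes a K3 surface $\Sigma$ and $28$ isolated points \cite{Mongardi}. Let $\pi\colon X\to X/i$ be the quotient map, and let $r\colon M'\to X/i$ be the blow-up along $\pi(\Sigma)$, with exceptional divisor $\Sigma'$. Then $M'$ is an irreducible symplectic orbifold \cite[Proposition 3.8]{Menet20}, called a \emph{Nikulin orbifold}. Its singularities are $28$ points of type $\mathbb{C}^4/\pm1$, so it is $\mathbb{Q}$-factorial and terminal. The irreducible symplectic orbifolds deformation equivalent to some such $M'$ are said to be \emph{of Nikulin-type}. They form a single deformation class, because the pairs $(X,i)$ do \cite{Mongardi,Nikulin}.

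One can also blow up first. Let $\beta\colon\widetilde X\to X$ be the blow-up along $\Sigma$, with exceptional divisor $\widetilde\Sigma$. Then $M'=\widetilde X/i$, and the quotient map $\rho\colon \widetilde X\to M'$ has ramification divisor $\widetilde\Sigma$. We use the same symbol for a divisor and its class, and we put
\[H=\HH^2(X,\Z),\qquad \Lambda=\HH^2(M',\Z),\qquad \varphi=r^*\pi_*\colon H\to\Lambda.\]
From $\pi_*i^*=\pi_*$ and $\pi^*\pi_*=\id+i^*$ we get the first two of the relations
\begin{equation}\label{eq:pullback}
\varphi(i^*x)=\varphi(x),\qquad \rho^*\varphi(x)=\beta^*(x+i^*x),\qquad \rho^*\Sigma'=2\widetilde\Sigma.
\end{equation}

\subsection{Beauville--Bogomolov form}

From now on $X=S^{[2]}$, and $i$ is induced by a symplectic involution $\iota$ of a K3 surface $S$. Thus $\Sigma$ is the closure of the set of pairs $\{s,\iota(s)\}$ with $s\neq\iota(s)$. We have $H=\HH^2(S,\Z)\oplus\Z\delta$, where $2\delta$ is the divisor of nonreduced subschemes and $\delta^2=-2$. By Morrison's description of $\iota^*$ (see \cite[Section 1]{vGS}), we can write
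\[H=P\oplus E_8\oplus E_8,\qquad P=U^{\oplus3}\oplus\Z\delta,\qquad i^*(p,y,z)=(p,z,y).\]

\begin{thm}[{\cite{Menet15}, \cite[Theorem 3.6]{MR}}]\label{thm:BB}
The class $\Sigma'$ has square $-4$ and is orthogonal to $\varphi(H)$, and $\varphi(x)^2=2x^2$ for every invariant $x\in H$. With $\varepsilon_\pm=\frac12(\varphi(\delta)\pm\Sigma')$, we have
\[\Lambda=\varphi(\HH^2(S,\Z))\oplus\Z\varepsilon_+\oplus\Z\varepsilon_-\simeq \bigl(U(2)^{\oplus3}\oplus E_8\bigr)\oplus A_1\oplus A_1.\]
\end{thm}

Since $2\varphi(x)=\varphi(x+i^*x)$, it follows that
\begin{equation}\label{eq:form}
\varphi(x).\varphi(x')=x.(x'+i^*x')\qquad\text{for all } x,x'\in H.
\end{equation}
Since $\Sigma'=\varepsilon_+-\varepsilon_-$, we have $\Sigma'.\Lambda=2\Z$, and the orthogonal complement $N$ of $\Sigma'$ in $\Lambda$ is $\varphi(H)$. By \eqref{eq:pullback} and \eqref{eq:form} we may therefore identify
\begin{equation}\label{eq:N}
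N=P(2)\oplus E_8,\qquad \varphi(p,y,z)=(p,y+z).
\end{equation}

\subsection{Deformation and parallel transport}

Let $Y$ be an irreducible symplectic orbifold. The group $\Mon^2(Y)$ consists of the isometries of $\HH^2(Y,\Z)$ obtained by parallel transport from $Y$ to itself in locally trivial families of such orbifolds. The real and imaginary parts of a symplectic form, followed by a K\"ahler class, define an orientation that varies continuously in families. Hence $\Mon^2(Y)\subseteq O^+(\HH^2(Y,\Z))$.

We use two general sources of monodromy operators. The first, which is also used in \cite{BMM} and \cite{Nanni}, comes from deforming the pair $(X,i)$.

\begin{thm}\label{thm:descent}\leavevmode
\begin{enumerate}
\item[(i)] \textup{\cite[Theorem 9.1 and Lemma 9.2]{Markman}} We have $\Mon^2(S^{[2]})=O^+(H)$.
\item[(ii)] \textup{\cite[Proposition 3.9]{MR}} If $h\in\Mon^2(S^{[2]})$ commutes with $i^*$, then there is $g\in\Mon^2(M')$ with $g(\Sigma')=\Sigma'$ and $g\circ\varphi=\varphi\circ h$.
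\end{enumerate}
\end{thm}

The second is the extension to singular varieties, by Lehn, Mongardi and Pacienza, of a theorem of Markman. We state it only for orbifolds.

\begin{thm}[{\cite[Theorem 3.10]{LMP}}]\label{thm:LMP}
Let $Y$ be a projective irreducible symplectic orbifold with terminal singularities, and let $A\subset Y$ be a prime divisor of negative Beauville--Bogomolov square. Then the reflection of $\HH^2(Y,\mathbb{Q})$ in the class of $A$ is integral and belongs to $\Mon^2(Y)$.
\end{thm}

\section{The monodromy group}\label{sec:monodromy}

We work with one particular pair $(S,\iota)$. Let $f\colon S\to\PP^1$ be the projective elliptic K3 surface
\[y^2=x\bigl(x^2+c_4(t)x+c_8(t)\bigr),\]
where $c_4$ and $c_8$ are general polynomials of degrees $4$ and $8$. Translation by the $2$-torsion section $x=y=0$ is a symplectic involution $\iota$ with $f\circ\iota=f$ \cite[Section 4]{vGS}. Let $M'$ be the associated Nikulin orbifold, and set
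\[\Gamma=\{g\in O^+(\Lambda)\mid g(\Sigma')=\Sigma'\}.\]

\subsection{The stabilizer of the exceptional divisor}

\begin{prop}[Nanni]\label{prop:stabilizer}
We have $\Gamma\subseteq\Mon^2(M')$.
\end{prop}

\begin{proof}
Let $g\in\Gamma$. It preserves $N$, and hence also the sublattice
\[N_0=\{n\in N\mid n.N\subseteq2\Z\}=P(2)\oplus2E_8.\]
So $g$ acts on $N/N_0=E_8/2E_8$. This action preserves the form $y^2/2\bmod 2$, because all squares in $P(2)$ are divisible by $4$. By Lemma~\ref{lem:E8} it lifts to some $g_0\in O(E_8)$.

Consider the injective map
\[H\longrightarrow N\oplus E_8,\qquad (p,y,z)\longmapsto\bigl((p,y+z),\,y-z\bigr).\]
It doubles the form, it turns $i^*$ into $(\id,-\id)$, and its first component is $\varphi$ by \eqref{eq:N}. Its image consists of the pairs whose two entries have the same class in $E_8/2E_8$. The isometry $(g|_N,g_0)$ preserves this image, so it defines an isometry $h$ of $H$ which commutes with $i^*$ and satisfies $\varphi\circ h=g\circ\varphi$. Testing the orientation on $N_\R$ shows that $h\in O^+(H)$. By Theorem~\ref{thm:descent}, some monodromy operator agrees with $g$ on $\Sigma'$ and on $\varphi(H)=N$. It is therefore equal to $g$.
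\end{proof}

\subsection{A reflection as a monodromy operator}

\begin{prop}\label{prop:reflection}
There are $a\in\Lambda$ and $b\in N$ such that $R_a\in\Mon^2(M')$ and
\begin{equation}\label{eq:ab}
a^2=-2,\qquad a.\Sigma'=2,\qquad a.b=1.
\end{equation}
\end{prop}

\begin{proof}
Let $F$ be a fiber of $f$ and $C$ a section. The divisor $D=S\times_{\PP^1}S\subset S\times S$ is the preimage of the diagonal of $\PP^1\times\PP^1$, so its class is $\mathrm{pr}_1^*F+\mathrm{pr}_2^*F$. All fibers of $D\to\PP^1$ are surfaces and the general one is smooth and connected, so $D$ is prime. It contains the diagonal $\Delta$ and the graph of $\iota$. It has multiplicity one along each of them, since it is smooth over the regular values of $f$.

The strict transform of $D$ in $\Bl_\Delta(S\times S)$ is invariant under the exchange of the factors. It is thus the pullback of a prime divisor $Z\subset S^{[2]}$. The class $\delta$ pulls back to the exceptional divisor over $\Delta$, so
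\[Z=F-\delta\quad\text{in } H.\]
The divisor $Z$ is $i$-invariant. It has multiplicity one along $\Sigma$, because $\Bl_\Delta(S\times S)\to S^{[2]}$ is \'etale at a general point of the graph of $\iota$. Its strict transform $\beta^*Z-\widetilde\Sigma$ in $\widetilde X$ is therefore the pullback under $\rho$ of a prime divisor $A\subset M'$. As $\rho^*$ is injective on rational cohomology, \eqref{eq:pullback} shows that the class of $A$ is
\[a=\tfrac12\bigl(\varphi(F-\delta)-\Sigma'\bigr).\]
Put $b=\varphi(C)\in N$. By Theorem~\ref{thm:BB} and \eqref{eq:form},
\[a^2=\tfrac14(-4-4)=-2,\qquad a.\Sigma'=2,\qquad a.b=C.(F-\delta)=1.\]
Theorem~\ref{thm:LMP} now gives $R_a\in\Mon^2(M')$. In particular $a=R_a(b)-b$ lies in $\Lambda$.
\end{proof}

\subsection{Generation by the stabilizer and one reflection}

The rest of the proof is elementary lattice theory. The two lemmas are standard. The second one and the final computation of Proposition~\ref{prop:generation} are taken from the usual proof of Eichler's criterion \cite[\S10]{Eichler}, \cite[Section 3]{GHS}.

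\begin{lemma}\label{lem:parity}
For every $g\in O(\Lambda)$ we have $g(\Sigma')-\Sigma'\in2\Lambda$.
\end{lemma}

\begin{proof}
A vector of the dual lattice $\Lambda^\vee$ has the form $y=m+\frac12(k\varepsilon_++l\varepsilon_-)$, where $k,l\in\Z$ and $m$ lies in the dual of $U(2)^{\oplus3}\oplus E_8$. Since $m^2\in\Z$,
\[\Sigma'.y=l-k\equiv 2m^2-k^2-l^2=2y^2\pmod 2.\]
Applying this to $y$ and to $g^{-1}(y)$, we see that $(g(\Sigma')-\Sigma').y$ is even for all $y\in\Lambda^\vee$.
\end{proof}

\begin{lemma}\label{lem:plane}
There is a decomposition $\Lambda=U\oplus K$ with $\Sigma'\in K$ such that every $\Gamma$-orbit in $\Lambda$ meets $K$.
\end{lemma}

\begin{proof}
Let $u,u'$ be the standard basis of $U(2)$, and let $\alpha_1,\dots,\alpha_4$ be the simple roots of $A_4$, with $\alpha_j.\alpha_{j+1}=1$. In $U(2)\oplus A_4$, the vectors $e=u+u'+\alpha_1+\alpha_4$ and $e+\alpha_2$ are isotropic and have product $1$, so they span a copy of $U$. The extended Dynkin diagram of $E_8$ shows that $E_8\supset A_4\oplus A_4$. Hence $N\supset U(2)^{\oplus2}\oplus E_8$ contains a copy of $U\oplus U$. Being unimodular, it is an orthogonal summand of $\Lambda$. Let $K$ be the orthogonal complement in $\Lambda$ of the first copy of $U$.

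Identify $U\oplus U$ with the lattice of integral $2\times2$ matrices with the quadratic form $2\det$, the second copy of $U$ being the diagonal matrices. Let $\SL_2(\Z)\times\SL_2(\Z)$ act on it by left and right multiplication, and trivially on its complement in $\Lambda$. These isometries fix $\Sigma'$, and they lie in $O^+(\Lambda)$ because $\SL_2(\R)$ is connected. By the Euclidean algorithm they bring any integral matrix to diagonal form, and so they bring any vector of $\Lambda$ into $K$.
\end{proof}

\begin{prop}\label{prop:generation}
Let $a\in\Lambda$ and $b\in N$ satisfy \eqref{eq:ab}. Then the group $G$ generated by $\Gamma$ and $R_a$ is $O^+(\Lambda)$.
\end{prop}

\begin{proof}
Since $a^2<0$, we have $G\subseteq O^+(\Lambda)$. Write $\Lambda=U\oplus K$ as in Lemma~\ref{lem:plane}, and let $e,e'$ be isotropic vectors of $U$ with $e.e'=1$. Moving $a$ and $b$ by an element of $\Gamma$ changes neither $G$ nor \eqref{eq:ab}, so we may assume that $a\in K$. Replacing $b$ by its projection to $K$, we may also assume that $b\in K\cap N$.

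Consider the set
\[T=\{x\in K\mid t(e,x)\in G\text{ and }t(e',x)\in G\}.\]
By \eqref{eq:rules} it is a subgroup of $K$, and it is stable under $R_a$, which fixes $e$ and $e'$. It contains $K\cap N$, since the corresponding transvections fix $\Sigma'$. Hence it contains $R_a(b)-b=a$. But $K=(K\cap N)+\Z a$, because $\Sigma'.\Lambda=2\Z$ and $\Sigma'.a=2$. Thus $T=K$.

Now let $g\in O^+(\Lambda)$. To prove that $g\in G$, we may assume by Lemma~\ref{lem:plane} that $v=g(\Sigma')$ lies in $K$. By Lemma~\ref{lem:parity} we have $\Sigma'=v-2w$ with $w\in K$, and comparing squares gives $w^2=v.w$. The projection $c$ of $g(a)$ to $K$ satisfies $c.v=a.\Sigma'=2$. Therefore
\[
v\ \xrightarrow{\ t(e,c)\ }\ v-2e\ \xrightarrow{\ t(e',w)\ }\ v-2e-2w+(w^2-v.w)e'=\Sigma'-2e\ \xrightarrow{\ t(e,-a)\ }\ \Sigma'.
\]
So $t(e,-a)\,t(e',w)\,t(e,c)\,g$ lies in $\Gamma$. The three transvections lie in $G$ because $T=K$, and hence $g\in G$.
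\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{prop:stabilizer} and~\ref{prop:reflection}, the subgroup $\Mon^2(M')$ of $O^+(\Lambda)$ contains $\Gamma$ and $R_a$. By Proposition~\ref{prop:generation} it equals $O^+(\Lambda)$. For any $Y$ of Nikulin-type, a parallel transport operator from $M'$ to $Y$ conjugates $\Mon^2(M')$ to $\Mon^2(Y)$, and $O^+(\Lambda)$ to $O^+(\HH^2(Y,\Z))$.
\end{proof}

\begin{rmk}\label{rmk:nanni}
The reflection of \cite[Lemma 5.25]{MR}, which is one of the six used in \cite{BMM}, is taken in a class $a=u+w-\varepsilon_+$, with $u\in U(2)^{\oplus3}$ of square $4$ and $w\in E_8$ of square $-4$. As $w$ is primitive, \eqref{eq:ab} holds for a suitable $b\in E_8$. That lemma could therefore replace Proposition~\ref{prop:reflection} and Theorem~\ref{thm:LMP} above.

The arXiv version of \cite{Nanni} that we consulted uses no such reflection. It asserts instead, in its Section~3.1, that the $E_8$-component of $g(\Sigma')$ is divisible by $4$ for every isometry $g$. This fails for $R_a(\Sigma')=\Sigma'+2a$, whose $E_8$-component is $2w$. Adding $R_a$ to the operators used there takes care of the omitted orbit. Proposition~\ref{prop:stabilizer} does not depend on that assertion.
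\end{rmk}

\begin{thebibliography}{99}

\bibitem{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{BMM} S.~Brandhorst, G.~Menet and S.~Muller, \emph{Automorphisms of Nikulin-type orbifolds}, Rev. Mat. Iberoam. \textbf{42} (2026), 1307--1330; arXiv:2411.04668.

\bibitem{Eichler} M.~Eichler, \emph{Quadratische Formen und orthogonale Gruppen}, Springer, Berlin, 1952.

\bibitem{vGS} B.~van Geemen and A.~Sarti, \emph{Nikulin involutions on K3 surfaces}, Math. Z. \textbf{255} (2007), 731--753.

\bibitem{GHS} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009), 463--478.

\bibitem{LMP} C.~Lehn, G.~Mongardi and G.~Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, Selecta Math. (N.S.) \textbf{30} (2024); arXiv:2207.14754.

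\bibitem{Markman} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. \textbf{8} (2011), 257--322.

\bibitem{Menet15} G.~Menet, \emph{Beauville--Bogomolov lattice for a singular symplectic variety of dimension 4}, J. Pure Appl. Algebra \textbf{219} (2015), 1455--1495.

\bibitem{Menet20} G.~Menet, \emph{Global Torelli theorem for irreducible symplectic orbifolds}, J. Math. Pures Appl. \textbf{137} (2020), 213--237.

\bibitem{MR} G.~Menet and U.~Riess, \emph{Wall divisors on irreducible symplectic orbifolds of Nikulin-type}, arXiv:2209.03667. Statements are numbered as in the version cited in \cite{BMM}.

\bibitem{Mongardi} G.~Mongardi, \emph{Symplectic involutions on deformations of $\mathrm{K3}^{[2]}$}, Cent. Eur. J. Math. \textbf{10} (2012), 1472--1485.

\bibitem{MoRa} G.~Mongardi and A.~Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, J. Math. Pures Appl. \textbf{146} (2021), 31--68.

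\bibitem{Nanni} G.~Nanni, \emph{Monodromy of Nikulin orbifolds}, arXiv:2503.14441.

\bibitem{Nikulin} V.~V.~Nikulin, \emph{Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. \textbf{38} (1979), 75--137.

\bibitem{Onorati} C.~Onorati, \emph{On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. \textbf{31} (2022), 425--465.

\end{thebibliography}
\end{document}
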